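\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\SH}{\Sigma^{\mathrm{H}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Classification of Stable Klein-Gordon Wavetrains]{Classification of the Spectrally Stable Periodic Wavetrains of the Nonlinear Klein-Gordon Equation}
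\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all spectrally stable periodic traveling waves of the equation $u_{tt}-u_{xx}+V'(u)=0$ with $V$ of class $C^2$. The case left undecided by Jones, Marangell, Miller and Plaza is that of superluminal librational waves. We prove that such a wave is stable exactly when $V$ satisfies an explicit fourth-order differential equation and two inequalities on the range of the wave. If one potential well carries stable waves of two different energies, then $V$ is the linear Klein-Gordon, sinh-Gordon or Tzitz\'eica potential on their ranges. For every real-analytic periodic potential the only stable waves are the subluminal rotational ones, in the spectral sense and also in a nonlinear sense. This fails for some periodic potentials of class $C^\infty$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

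\section{Introduction}

Our subject is the nonlinear Klein-Gordon equation
\begin{equation}\label{eq:KG}
u_{tt}-u_{xx}+V'(u)=0
\end{equation}
for a real field $u(x,t)$ on the line. The best-known example with a periodic potential is the sine-Gordon equation, for which $V(u)=-\cos u$. The periodic traveling waves $u=f(x-ct)$ of \eqref{eq:KG} are called subluminal or superluminal according as $c^2<1$ or $c^2>1$, and librational or rotational according as $f$ oscillates or is monotone.

Scott \cite{Scott} asserted that only the subluminal rotational waves of the sine-Gordon equation are stable. Jones, Marangell, Miller and Plaza proved this at the spectral level in \cite{JMMP1}, and took up general potentials in \cite{JMMP2}. Their main theorem \cite[Theorem~8.1]{JMMP2} decides the stability of three of the four types of waves. For the superluminal librational type it gives a sufficient condition for instability, namely that an associated Hill's equation have a spectral gap on the negative half-line. It follows that a stable wave of this type must produce a Hill potential with at most two gaps. The theorem does not say whether such waves exist, whether they are then stable, or which $V$ could support them.

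Later work has described the spectrum in more detail. Marangell and Miller \cite{MM} found the nonzero points at which unstable spectrum meets the imaginary axis, and Clarke and Marangell \cite{CM} computed spectra for the sine-Gordon and $\phi^4$ equations. Using integrability, Deconinck, McGill and Segal \cite{DMS} obtained the sine-Gordon spectrum explicitly, and Sun and Deconinck \cite{SD} proved that the elliptic solutions of the sinh-Gordon equation are stable. To our knowledge the problem for general $V$ has remained where \cite{JMMP2} left it.

The purpose of this paper is to solve that problem. We show that a superluminal librational wave of energy $E$ is spectrally stable if and only if $V$ is analytic on the range of the wave and satisfies there
\begin{equation}\label{eq:ODE}
2(E-V)V''''-V'V'''+3(V'')^2-AV''+BV=C,\qquad 2V''<A,\quad B\ge0,
\end{equation}
for some real constants $A,B,C$. We then draw three conclusions. First, a real-analytic potential with a stable superluminal wave is strictly convex on the whole line. Scott's assertion therefore holds for \emph{every} real-analytic periodic potential. Second, a potential well contains at most one stable energy, unless $V$ coincides there, up to affine changes, with one of
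\begin{equation}\label{eq:models}
\tfrac12u^2,\qquad \cosh u,\qquad e^u+\tfrac12e^{-2u}.
\end{equation}
For these three potentials every superluminal wave is stable. Third, the stable superluminal waves of all potentials together form, modulo scalings, a family with exactly two parameters. Every member of the family occurs for some periodic potential of class $C^\infty$, so analyticity cannot be weakened to smoothness. We also show that the weak modulational instability allowed for in \cite{JMMP2,MM} never occurs.

The reduction to Hill's equation is Scott's, and the necessity of the gap condition is from \cite{JMMP2}. The polynomial identity in \S\ref{sec:twogap} is a standard tool of finite-gap theory \cite{Hochstadt,Novikov,MvM}. The main new step is to read it as a differential equation for $V$ in which the energy appears linearly. The potentials \eqref{eq:models} are known from the classification of Klein-Gordon equations with higher symmetries or conservation laws \cite{DB,ZS}; here they are singled out by stability alone. Instability intervals of Hill equations driven by a nonlinear oscillator have been studied at small amplitude by Marchionna and Panizzi \cite{MP}.

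The sections are arranged as follows. In \S\ref{sec:structure} we recall the spectral problem and the facts we need about Hill's equation. The criterion \eqref{eq:ODE} is proved in \S\ref{sec:criterion}, and its three consequences in \S\ref{sec:potentials}. The spectrum near the origin is treated in \S\ref{sec:origin}. The spectral results are collected in \S\ref{sec:summary} as Theorem~\ref{th:summary}. In \S\ref{sec:nonlinear} we extend the classification for analytic periodic potentials to nonlinear stability under localized perturbations.

\subsection*{On notation}
Subscripts $x,t,z,u,E$ denote derivatives, and a prime denotes the derivative of a function of one variable. Vectors and matrices are in boldface. A function is \emph{analytic on} a compact interval $J$ if its restriction to $J$ has a real-analytic extension to a neighborhood of $J$. Higher derivatives at the endpoints are those of the extension.

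\section{Periodic wavetrains and their spectra}\label{sec:structure}

\subsection{Types of waves}
Throughout, $V:\R\to\R$ is of class $C^2$. The following standing hypothesis of \cite{JMMP2} is imposed only where we say so.

\begin{assumption}\label{ass:V}
$V$ has fundamental period $2\pi$ and exactly two critical points per period. Both are non-degenerate, and the critical values are $\pm1$.
\end{assumption}

The profile of a traveling wave $u=f(z)$, $z=x-ct$, $c^2\ne1$, satisfies
\begin{equation}\label{eq:profile}
(c^2-1)f_{zz}+V'(f)=0,\qquad \tfrac12(c^2-1)f_z^2=E-V(f),
\end{equation}
where the constant $E$ is the \emph{energy}. The wave is \emph{librational} if $f$ is periodic and non-constant. It is \emph{rotational} if $V$ is periodic and non-constant and $f_z$ is periodic without zeros. In both cases $T$ denotes the fundamental period of $f_z$.

For a librational wave, $f_z$ has two simple zeros per period and $f$ is even about each of them. We write $J=[f^-,f^+]$ for the range of $f$. In the superluminal case $V<E$ inside $J$, $V(f^\pm)=E$, and $V'(f^-)<0<V'(f^+)$. Under Assumption~\ref{ass:V} the superluminal librational waves are those with $c^2>1$ and $|E|<1$.

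\subsection{The spectral problem}
The linearization of \eqref{eq:KG} about $f$ has the solution $e^{\lambda t}w(z)$ when
\begin{equation}\label{eq:spectral}
(c^2-1)w_{zz}-2c\lambda w_z+(\lambda^2+V''(f))w=0 .
\end{equation}
The $L^2(\R)$ spectrum $\sigma$ consists of those $\lambda\in\C$ for which \eqref{eq:spectral} has a Floquet multiplier of modulus one \cite[\S3]{JMMP2}. The wave is \emph{spectrally stable} if $\sigma\subset i\R$. Until \S\ref{sec:nonlinear}, ``stable'' means spectrally stable. The known cases are as follows.

\begin{theorem}[{\cite[\S8 and \S10]{JMMP2}}]\label{th:known}
Subluminal rotational waves are stable. Subluminal librational waves and superluminal rotational waves are unstable.
\end{theorem}

\subsection{Hill's equation}
With $\zeta:=\lambda/(c^2-1)$, Scott's substitution $w=e^{c\zeta z}y$ turns \eqref{eq:spectral} into
\begin{equation}\label{eq:Hill}
y_{zz}+P(z)y=\nu y,\qquad P:=\frac{V''(f)}{c^2-1},\qquad \nu=\zeta^2 .
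\end{equation}
Let $\bM(z,\nu)$ be the matrix that carries $(y,y_z)^\top$ from $z$ to $z+T$. It has determinant one, and its trace $\Delta(\nu)$ is independent of $z$. The Hill spectrum is $\SH=\{\nu:\Delta(\nu)\in[-2,2]\}\subset\R$. We use the following classical facts \cite{MW,MvM,PT}.

\begin{itemize}
\item[(H1)] The zeros of $\Delta^2-4$, listed with multiplicity, are
\[
\nu_0>\nu_1\ge\nu_2>\nu_3\ge\nu_4>\nu_5\ge\nu_6>\cdots .
\]
The set $\R\setminus\SH$ is the union of $(\nu_0,\infty)$ and the \emph{gaps} $(\nu_{2n},\nu_{2n-1})$, $n\ge1$, some of which may be empty. We have $\Delta(\nu_0)=2$ and $\Delta(\nu_{2n-1})=\Delta(\nu_{2n})=2(-1)^n$. The periodic or antiperiodic solutions at $\nu_{2n-1}$ and $\nu_{2n}$ have $n$ zeros in $[0,T)$, and the one at $\nu_0$ has none.
\item[(H2)] The Dirichlet eigenvalues $\xi_n(z)$ of \eqref{eq:Hill} on $[z,z+T]$ satisfy $\nu_{2n}\le\xi_n(z)\le\nu_{2n-1}$, and
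\[
M_{12}(z,\nu)=T\prod_{n\ge1}\frac{T^2(\nu-\xi_n(z))}{n^2\pi^2}.
\]
\item[(H3)] $\Delta$ is entire, and $\Delta(\zeta^2)=2\cosh(T\zeta)+O(|\zeta|^{-1}e^{T|\Re\zeta|})$ as $\zeta\to\infty$.
\end{itemize}
The function $f_z$ is a periodic solution of \eqref{eq:Hill} for $\nu=0$. Hence $\Delta(0)=2$, and by (H1),
\begin{equation}\label{eq:zero}
0\in\{\nu_3,\nu_4\}\quad\text{for librational waves.}
\end{equation}

Let $e^{TL(\nu)}\ge1$ be the spectral radius of $\bM(0,\nu)$. The function $L$ is continuous on $\C$. It vanishes on $\SH$ and is positive and harmonic elsewhere, so it is subharmonic. Since $e^{TL}\le|\Delta|+1$, (H3) gives a constant $K$ with
\begin{equation}\label{eq:Lbound}
L(\zeta^2)\le|\Re\zeta|+K,\qquad\zeta\in\C .
\end{equation}
The multipliers of \eqref{eq:spectral} are $e^{cT\zeta}$ times the eigenvalues of $\bM(0,\zeta^2)$. Therefore
\begin{equation}\label{eq:sigma}
\lambda\in\sigma\quad\Longleftrightarrow\quad L(\zeta^2)=|c|\,|\Re\zeta| .
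\end{equation}
In particular $\sigma=-\sigma$.

\section{A stability criterion for superluminal librational waves}\label{sec:criterion}

\subsection{The gap condition}
We first show that the necessary condition for stability found in \cite{JMMP2} is also sufficient.

\begin{proposition}\label{prop:gap}
A superluminal wave is stable if and only if $(-\infty,0]\subset\SH$.
\end{proposition}

\begin{proof}
Suppose that $(-\infty,0]\subset\SH$. The function $L(\zeta^2)-\Re\zeta$ is subharmonic in the right half-plane, is bounded above by \eqref{eq:Lbound}, and vanishes on the imaginary axis. By the Phragm\'en-Lindel\"of principle it is nonpositive. Thus $L(\zeta^2)\le\Re\zeta<|c|\Re\zeta$ for $\Re\zeta>0$, and \eqref{eq:sigma} gives $\sigma\subset i\R$.

For the converse we repeat the argument of \cite[\S7.1]{JMMP2}. If $-k^2\notin\SH$ for a real $k$, then $L((s+ik)^2)-|c|s$ is positive at $s=0$. By \eqref{eq:Lbound} it is negative for large $s$. It therefore vanishes at some $s>0$, and the wave is unstable.
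\end{proof}

At fixed $E$, changing the superluminal speed only dilates $z$, and this multiplies $\SH$ by a positive number. So stability does not depend on the speed. In the rest of this section and in \S\ref{sec:potentials} we take $c^2=2$. Then $P=V''(f)$, and for any $F$ of class $C^2$,
\begin{equation}\label{eq:chain}
\big(F(f)_z\big)^2=2(E-V)(F')^2,\qquad F(f)_{zz}=2(E-V)F''-V'F',
\end{equation}
where the right-hand sides are evaluated at $f$. By \eqref{eq:zero} and Proposition~\ref{prop:gap}, a superluminal librational wave is stable if and only if
\begin{equation}\label{eq:twogap}
\nu_4=0\quad\text{and}\quad\nu_{2n-1}=\nu_{2n}\ \text{ for all } n\ge3 .
\end{equation}

\subsection{A polynomial identity}\label{sec:twogap}
For a stable wave we put
\[
\Lambda:=\nu_0+\nu_1+\nu_2+\nu_3,\qquad \Pi(\nu):=\prod_{j=0}^4(\nu-\nu_j),
\]
\[
R(z,\nu):=(\nu-\xi_1(z))(\nu-\xi_2(z))=\nu^2-a(z)\nu+b(z).
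\]

\begin{lemma}\label{lem:identity}
Let $f$ be a stable superluminal librational wave. Then $a$ and $b$ are of class $C^2$, and
\begin{equation}\label{eq:identity}
R_z^2-2RR_{zz}+4(\nu-P)R^2=4\Pi(\nu).
\end{equation}
Moreover, there is a constant $B\ge0$ such that
\begin{equation}\label{eq:ab}
a=\tfrac12(\Lambda-P)>0,\qquad b=\tfrac1{16}Bf_z^2,
\end{equation}
and
\begin{equation}\label{eq:Pzz}
P_{zz}+3P^2-2\Lambda P-8b\quad\text{is constant.}
\end{equation}
\end{lemma}

\begin{proof}
We have $\bM_z=\bA\bM-\bM\bA$ with $\bA=\left(\begin{smallmatrix}0&1\\ \nu-P&0\end{smallmatrix}\right)$. For $S:=M_{12}$ this gives
\[
S_z=M_{22}-M_{11},\qquad S_{zz}=2(\nu-P)S-2M_{21}.
\]
So $S$ is $C^2$ in $z$, and
\[
S_z^2-2SS_{zz}+4(\nu-P)S^2=(M_{11}-M_{22})^2+4M_{12}M_{21}=\Delta^2-4 .
\]
By (H2) and \eqref{eq:twogap}, $S(z,\nu)=h(\nu)R(z,\nu)$. Here $h$ is entire and independent of $z$, and its zeros are simple and lie at the negative numbers $\nu_{2n}$, $n\ge3$. Evaluating at $\nu=0$ and $\nu=1$ shows that $a$ and $b$ are $C^2$.

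The left side of \eqref{eq:identity} is a quintic in $\nu$ with leading coefficient $4$. It equals $(\Delta^2-4)/h^2$, whose zeros are $\nu_0,\dots,\nu_4$. This proves \eqref{eq:identity}.

The coefficient of $\nu^4$ in \eqref{eq:identity} gives $2a+P=\Lambda$. Also $a=\xi_1+\xi_2>0$, because $\xi_1>\xi_2\ge\nu_4=0$. The coefficient of $\nu^3$ shows that $2a_{zz}+4a^2+8b+8aP$ is constant. Substituting $a=\frac12(\Lambda-P)$ yields \eqref{eq:Pzz}.

Finally, take $\nu=0$, let $y_1=f_z$, and choose a solution $y_2$ with $y_1y_2'-y_1'y_2=1$. Then $y_2(z+T)=y_2(z)+\delta y_1(z)$ for a constant $\delta$, and
\[
S(z,0)=y_1(z)y_2(z+T)-y_2(z)y_1(z+T)=\delta f_z(z)^2 .
\]
Thus $b=S(\cdot,0)/h(0)$ is a constant multiple of $f_z^2$. The constant is nonnegative since $b=\xi_1\xi_2\ge0$.
\end{proof}

\subsection{The differential equation for the potential}

\begin{theorem}[stability criterion]\label{th:criterion}
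A superluminal librational wave with energy $E$ and range $J$ is stable if and only if $V$ is analytic on $J$ and there are real constants $A,B,C$ such that \eqref{eq:ODE} holds on $J$.
\end{theorem}

\begin{proof}
Suppose that the wave is stable. By \eqref{eq:ab} and \eqref{eq:Pzz}, together with $f_{zzz}=-Pf_z$, the pair $(P,f_z)$ solves a polynomial system of ordinary differential equations. Hence $f$ is real-analytic.

The relation $V(f)=E-\frac12f_z^2$ now shows that $V$ is analytic in the interior of $J$. Near a zero $z_0$ of $f_z$, both $f$ and $f_z^2$ are even in $z-z_0$, so they are analytic functions of $(z-z_0)^2$. The first of these functions is locally invertible because $f_{zz}(z_0)\ne0$. So $V$ is analytic on all of $J$.

Now apply \eqref{eq:chain} with $F=V''$ and note that $8b=B(E-V(f))$. Then \eqref{eq:Pzz} becomes the equation in \eqref{eq:ODE} with $A=2\Lambda$. The inequality $2V''<A$ is the statement $a>0$.

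Conversely, suppose that \eqref{eq:ODE} holds, and define
\[
a:=\tfrac14(A-2P)>0,\qquad b:=\tfrac1{16}Bf_z^2\ge0,\qquad R:=\nu^2-a\nu+b .
\]
By \eqref{eq:chain}, $P_{zz}+3P^2-AP-8b$ is constant. We claim that
\begin{equation}\label{eq:third}
R_{zzz}+4(P-\nu)R_z+2P_zR=0 .
\end{equation}
Recall that the solutions of \eqref{eq:third} are spanned by the products of two solutions of \eqref{eq:Hill}. The coefficient of $\nu^2$ on the left is $4a_z+2P_z=0$. The coefficient of $\nu$ is $\frac12(P_{zz}+3P^2-AP-8b)_z=0$. The remaining term vanishes because $f_z$ solves \eqref{eq:Hill} at $\nu=0$. This proves the claim.

Let $\nu<0$ and suppose that $\nu\notin\SH$. Then \eqref{eq:Hill} has real Floquet solutions $y_\pm$ with multipliers $\mu^{\pm1}$, where $|\mu|>1$. The function $R(\cdot,\nu)$ is a periodic linear combination of $y_+^2$, $y_+y_-$ and $y_-^2$, so it is a multiple of $y_+y_-$. Since $P-\nu>P$, Sturm's comparison theorem shows that $y_+$ vanishes between consecutive zeros of $f_z$. But $R\ge\nu^2>0$. This contradiction shows that $(-\infty,0]\subset\SH$, and Proposition~\ref{prop:gap} applies.
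\end{proof}

\section{Potentials that support stable superluminal waves}\label{sec:potentials}

\subsection{Analytic potentials}
The next inequality gives control of $V$ outside the range of a stable wave.

\begin{lemma}\label{lem:edges}
For every librational wave, $\nu_0<\nu_1+\nu_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:zero}, the zeros $\nu_1,\nu_2$ of $\Delta+2$ are positive and all its other zeros are negative. By (H3) this function has order $\frac12$. Hadamard's theorem gives
\[
\Delta(\nu)+2=(\nu-\nu_1)(\nu-\nu_2)G(\nu),\qquad G(\nu)=G(0)\prod_j(1+\nu/|\nu_j|),
\]
where the product runs over the negative zeros. Since $\Delta(0)=\Delta(\nu_0)=2$,
\[
\nu_1\nu_2\,G(0)=4=(\nu_0-\nu_1)(\nu_0-\nu_2)\,G(\nu_0).
\]
Now $G(\nu_0)>G(0)>0$, so $(\nu_0-\nu_1)(\nu_0-\nu_2)<\nu_1\nu_2$. Expanding and dividing by $\nu_0>0$ gives the result.
\end{proof}

\begin{theorem}[convexity]\label{th:convex}
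Let $J$ be the range of a stable superluminal librational wave. Then $V''>0$ on $J$. If $V$ is real-analytic on an open interval $I\supset J$, then $\inf_IV''>0$.
\end{theorem}

\begin{proof}
By (H2), $a\le\nu_1+\nu_3$. Hence on $J$,
\begin{equation}\label{eq:inside}
V''=\Lambda-2a\ge(\nu_0-\nu_1)+(\nu_2-\nu_3)>0 .
\end{equation}
For $u\in I$ define
\[
\hat R(u,\nu):=\nu^2-\tfrac12(\Lambda-V''(u))\nu+\tfrac18B(E-V(u)),
\]
so that $R(z,\nu)=\hat R(f(z),\nu)$. By \eqref{eq:chain}, the identity \eqref{eq:identity} says that
\begin{equation}\label{eq:identity-u}
2(E-V)\hat R_u^2-2\hat R\big(2(E-V)\hat R_{uu}-V'\hat R_u\big)+4(\nu-V'')\hat R^2=4\Pi(\nu)
\end{equation}
for $u\in J$ and all $\nu$. By analyticity, \eqref{eq:identity-u} holds for all $u\in I$.

Let $u\in I$ satisfy $V(u)>E$. Since $B\ge0$, the quadratic $\hat R(u,\cdot)$ has real roots $\xi_-\le0\le\xi_+$. Setting $\nu=\xi_+$ in \eqref{eq:identity-u} gives $\Pi(\xi_+)\le0$, and so $\xi_+\le\nu_0$. By Lemma~\ref{lem:edges},
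\begin{equation}\label{eq:outside}
V''(u)=\Lambda-2(\xi_-+\xi_+)\ge\nu_1+\nu_2+\nu_3-\nu_0>0 .
\end{equation}

It remains to check that $V>E$ throughout $I\setminus J$. This holds immediately to the right of $f^+$, since $V'(f^+)>0$. Suppose that $u_1>f^+$ were the first point of $I$ at which $V$ returns to the value $E$. By \eqref{eq:outside}, $V$ would be convex on $[f^+,u_1]$, and hence at most $E$ there, which is a contradiction. The same argument applies to the left of $f^-$. Thus \eqref{eq:inside} and \eqref{eq:outside} cover all of $I$.
\end{proof}

We write the quadratic part of \eqref{eq:ODE} as
\[
\cQ[V]:=-2VV''''-V'V'''+3(V'')^2 .
\]

\begin{corollary}\label{cor:analytic}
All superluminal librational waves are unstable if $V$ is real-analytic on $\R$ and $\inf_\R V''\le0$, in particular if $V$ is real-analytic and periodic. The same is true if $V$ is a polynomial of degree $n\ge3$.
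\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{th:convex}. If a polynomial of degree $n\ge3$ had a stable wave, it would be convex, so $n\ge4$ and its leading coefficient $\alpha$ would be positive. The leading term of $\cQ[V]$ is $3n(n-1)(3n-4)\alpha^2u^{2n-4}$. For $n>4$ nothing else in \eqref{eq:ODE} has this degree. For $n=4$ the coefficient of $u^4$ in \eqref{eq:ODE} gives $288\alpha^2+B\alpha=0$, contradicting $B\ge0$.
\end{proof}

\subsection{Wells with more than one stable energy}

\begin{definition}
A \emph{model potential} is a function $\alpha V_0(\beta u+u_0)+V_1$, where $V_0$ is one of the three functions \eqref{eq:models}, $\alpha>0$, $\beta\neq0$, and $u_0,V_1\in\R$.
\end{definition}

The constants $\alpha,\beta,u_0,V_1$ can be removed by an affine change of $u$, a dilation of $(x,t)$ and a shift of $E$. They have no effect on stability.

\begin{proposition}\label{prop:models}
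Every superluminal wave of a model potential is stable.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{th:criterion}, using $V\le E$ on $J$.

For $V=\frac12u^2$ take $(A,B,C)=(3,0,0)$.

For $V=\cosh u$ we have $\cQ[V]=1$. The equation in \eqref{eq:ODE} holds if and only if $A=2E+B$ and $C=1$. Taking $B=1$ gives $2V''\le2E<A$.

For $V=e^u+\frac12e^{-2u}$ we have $\cQ[V]=0$. The equation holds if and only if $(A,B,C)=(10E,8E,0)$. Here $E>0$ and $2V''\le8V\le8E<A$.
\end{proof}

The sinh-Gordon case was obtained by a different method in \cite{SD}. The converse of Proposition~\ref{prop:models} holds in a strong form.

\begin{theorem}[rigidity]\label{th:rigid}
Suppose that two superluminal librational waves with energies $E_1<E_2$ and intersecting ranges $J_1,J_2$ are both stable. Then $V$ coincides on $J_2$ with a model potential.
\end{theorem}

\begin{proof}
Since $V<E_2$ on $J_1$, we have $J_1\subset J_2$. Subtract the two equations \eqref{eq:ODE} on $J_1$. The nonlinear terms cancel, and division by $2(E_2-E_1)$ leaves
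\[
V''''+k_1V''+k_2V=k_3
\]
with real constants $k_j$. So $V$ agrees on $J_1$ with an exponential polynomial, and by analyticity also on $J_2$. We may replace $V$ by this entire function, since stability depends only on the restriction of $V$ to the range of the wave. Theorem~\ref{th:convex} then gives $V''>0$ on $\R$. Also, \eqref{eq:ODE} shows that
\begin{equation}\label{eq:span}
\cQ[V]\in\operatorname{span}\{1,V,V'',V''''\}.
\end{equation}

Write
\[
V(u)=p_0(u)+\sum_{\kappa\in Z}p_\kappa(u)e^{\kappa u},
\]
where $Z$ is a set of nonzero roots of $\kappa^4+k_1\kappa^2+k_2$, the $p$'s are polynomials, and $p_\kappa\not\equiv0$ for $\kappa\in Z$. If $Z$ is empty, then $V$ is quadratic by Corollary~\ref{cor:analytic}. Assume that $Z$ is not empty.

\emph{Step 1: all the polynomials are constant.}
If $p_\kappa$ is non-constant for some $\kappa\in Z$, then the roots are $\pm\kappa$, both double, and $p_\kappa$ has degree one. The coefficient of $e^{2\kappa u}$ in $\cQ[V]$ is then $9\kappa^2(p_\kappa')^2\ne0$, which contradicts \eqref{eq:span}.

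If $p_0$ is non-constant, then $k_2=0$, so $Z\subset\{\kappa,-\kappa\}$ for some $\kappa\in Z$. The coefficient of $e^{\kappa u}$ in $\cQ[V]$ is
\[
p_\kappa\big(-2\kappa^4p_0-\kappa^3p_0'+6\kappa^2p_0''-\kappa p_0'''-2p_0''''\big).
\]
This polynomial is non-constant, which again contradicts \eqref{eq:span}. So $p_0$ is constant. After shifting $V$ and the energies we may take $p_0=0$.

\emph{Step 2: the exponents.}
We now have
\[
\cQ[V]=-\sum_{\{\alpha,\beta\}\subset Z}(\alpha-\beta)^2(2\alpha+\beta)(\alpha+2\beta)\,p_\alpha p_\beta\,e^{(\alpha+\beta)u},
\]
where the sum is over unordered pairs of distinct elements. Suppose that $\alpha,\beta\in Z$ and $\beta\ne\pm\alpha$. Then $Z\subset\{\pm\alpha,\pm\beta\}$, and no other pair has the nonzero sum $\alpha+\beta$. By \eqref{eq:span}, either $(2\alpha+\beta)(\alpha+2\beta)=0$ or $\alpha+\beta\in Z$. Each alternative implies $\beta/\alpha\in\{-2,-\frac12\}$. This cannot also hold with $\alpha$ or $\beta$ replaced by its negative, so $-\alpha,-\beta\notin Z$. We conclude that $Z=\{\kappa,-2\kappa\}$ or $Z\subset\{\kappa,-\kappa\}$ for some $\kappa\neq 0$.

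\emph{Step 3: reality.}
The set $Z$ is closed under conjugation. So $\kappa$ is real, or else $Z=\{\kappa,-\kappa\}$ with $\kappa$ imaginary. In the latter case $V$ is periodic, contrary to $V''>0$. Since $V$ has a critical point in $J_1$, the set $Z$ has two elements. They have opposite signs, so convexity as $u\to\pm\infty$ makes both coefficients positive. Hence $V$ is a model potential.
\end{proof}

\subsection{Parametrization of the stable waves}
We now describe all stable superluminal waves, with $V$ allowed to vary. Call two waves \emph{equivalent} if, with $c^2=2$, their profiles differ by affine changes of $z$ and of $f$. The profile determines $V-E$ on $J$ through \eqref{eq:profile}.

We need two results of inverse spectral theory. Let $P\in L^2(0,1)$ be real with $P(1-z)=P(z)$, extended with period $1$. The endpoints of the $n$th gap are then the Dirichlet eigenvalue $\xi_n=\xi_n(0)$ and a Neumann eigenvalue $\eta_n$. Garnett and Trubowitz \cite{GT} proved that the map $P\mapsto(\eta_n-\xi_n)_{n\ge1}$ is a bijection from such functions, modulo additive constants, onto the real sequence space $\ell^2$. If only finitely many gaps are non-empty, then $P$ is real-analytic \cite{Trubowitz}.

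\begin{theorem}\label{th:moduli}
The map $f\mapsto(g_1,g_2):=T^2(\nu_1-\nu_2,\ \nu_3-\nu_4)$ is a bijection from the equivalence classes of stable superluminal librational waves onto $[0,\infty)^2$. If $g_1>0=g_2$, then $V$ is not a model potential on $J$.
\end{theorem}

\begin{proof}
Normalize a stable wave by $T=1$ and $f_z(0)=0$, so that $P$ is even. Then $f_z$ is a Dirichlet eigenfunction with one interior zero, whence $\xi_2=0=\nu_4$. By \eqref{eq:twogap}, the sequence $(\eta_n-\xi_n)$ equals $(\pm g_1,g_2,0,0,\dots)$. The first Dirichlet eigenfunction is even about $z=\frac12$, so a translation by $\frac12$ exchanges $\xi_1$ and $\eta_1$. We may therefore choose the plus sign. By \cite{GT}, $(g_1,g_2)$ determines $P$ up to a constant, and the condition $\xi_2=0$ fixes the constant. This determines $f_z$ up to a factor, which proves injectivity.

Given $g_1,g_2\ge0$, let $P$ be the even potential with sequence $(g_1,g_2,0,0,\dots)$ and $\xi_2=0$. It is analytic, and it satisfies \eqref{eq:twogap} because $g_2\ge0$. Its second Dirichlet eigenfunction $\psi$ is odd about $0$ and about $\frac12$, and has no zero in $(0,\frac12)$. So $f(z):=\int_0^z\psi$ is even, has period $1$, and is strictly monotone on $[0,\frac12]$. Define $V$ on the range $J$ of $f$ by $V(f)=-\frac12\psi^2$. As in the proof of Theorem~\ref{th:criterion}, $V$ is analytic on $J$. Differentiation gives $V'(f)=-f_{zz}$ and $V''(f)=P$. Thus $f$ is a stable wave of energy zero for any $C^2$ extension of $V$, which proves surjectivity.

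If $g_1>0$, then $P$ is not constant, so $V$ is not quadratic. If $g_2=0$, then $\xi_2(z)\equiv0$ and $b\equiv0$, so \eqref{eq:ODE} holds with $B=0$. The proof of Proposition~\ref{prop:models} shows that this is impossible for the other two models. For $e^u+\frac12e^{-2u}$ one must have $B=8E>0$. For $\cosh u$, the value $B=0$ forces $A=2E=2V''(f^+)$, which violates $2V''<A$.
\end{proof}

\begin{corollary}\label{cor:examples}
Every equivalence class in Theorem~\ref{th:moduli} contains a wave of a $C^\infty$ potential satisfying Assumption~\ref{ass:V}.
\end{corollary}

\begin{proof}
On $J$ the potential is analytic, $V''>0$, and $V'(f^-)<0<V'(f^+)$. Continue it smoothly past $f^+$ so that it rises to one non-degenerate maximum and then descends to join a translate of its graph over $J$. Extend periodically, and normalize the period and the critical values by affine changes of $u$ and $V$.
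\end{proof}

\section{The spectrum near the origin}\label{sec:origin}

In this section $f$ is a wave of any type, with any speed $c\ne\pm1$. Following \cite[Definition~6.14]{JMMP2}, $f$ is \emph{modulationally unstable} if $\sigma\setminus i\R$ accumulates at $0$. The instability is \emph{weak} if this happens only tangentially to $i\R$, and \emph{strong} otherwise. The formulas of \cite[\S5.1 and \S6.3]{JMMP2} give
\[
\Delta'(0)=-(c^2-1)\,T_E\int_0^Tf_z^2\,dz .
\]
For $c\ne0$, the two cases of instability in the next result were found in \cite{JMMP2}. The new point is that there are no others. The local argument is the one used in \cite{MM} at nonzero points of $i\R$.

\begin{proposition}\label{prop:mod}
If $\Delta'(0)<0$ or $\Delta'(0)=c^2T^2$, then $f$ is strongly modulationally unstable. In all other cases $\sigma$ coincides with $i\R$ near the origin.
\end{proposition}

\begin{proof}
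The function $\Delta(\zeta^2)-2$ vanishes to even order at $\zeta=0$. Hence the equation $4\sinh^2(m/2)=\Delta(\zeta^2)-2$ has an analytic solution $m(\zeta)$ near $0$, with $m(0)=0$ and $m'(0)^2=\Delta'(0)$. The multipliers of \eqref{eq:spectral} are $e^{\chi_\pm}$, where $\chi_\pm(\zeta)=cT\zeta\pm m(\zeta)$. Near the origin, $\sigma$ is therefore the union of the zero sets of $\Re\chi_+$ and $\Re\chi_-$. Neither $\chi_\pm$ vanishes identically, since $\Delta(\zeta^2)\equiv2\cosh(cT\zeta)$ would contradict (H3).

If $\Delta'(0)<0$, then $\chi_+'(0)$ is not real, and the curve $\Re\chi_+=0$ is transverse to $i\R$. If $\Delta'(0)=c^2T^2$, then one of $\chi_\pm$ vanishes to order at least two. The corresponding zero set contains two curves with distinct tangents. In both cases the instability is strong.

In the remaining cases $\Delta'(0)\ge0$ and both numbers $\chi_\pm'(0)$ are nonzero. So each zero set is locally a single smooth arc. Small negative $\nu$ belong to $\SH$: this is clear if $\Delta'(0)>0$, and if $\Delta'(0)=0$ then $0$ is a double zero of $\Delta^2-4$, which lies in the interior of $\SH$ by (H1). Thus $m(\zeta)$ is imaginary for small imaginary $\zeta$, and both arcs coincide with the imaginary axis.
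\end{proof}

\section{Summary of the spectral classification}\label{sec:summary}

We can now state the completed form of \cite[Theorem~8.1]{JMMP2}.

\begin{theorem}[classification of stable wavetrains]\label{th:summary}
Let $V$ satisfy Assumption~\ref{ass:V}.
\begin{itemize}
\item[(i)] A periodic traveling wave is spectrally stable if and only if it is either subluminal and rotational, or superluminal and librational with $V$ analytic and satisfying \eqref{eq:ODE} on its range.
\item[(ii)] The set of energies $E\in(-1,1)$ at which the superluminal librational waves are stable does not depend on $c$. It is empty, a single point, or an interval $(-1,E_*]$ with $E_*<1$. In the last case $V$ is a model potential on the range of the wave of energy $E_*$.
\item[(iii)] Each of the three possibilities in {\rm(ii)} occurs for some $V$ of class $C^\infty$.
\item[(iv)] If $V$ is real-analytic, then the set in {\rm(ii)} is empty. A wave is then spectrally stable if and only if it is subluminal and rotational.
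\item[(v)] No wave has a weak modulational instability.
\end{itemize}
Statements {\rm(i)}, {\rm(iv)} and {\rm(v)} do not require the conditions on critical points in Assumption~\ref{ass:V}, and {\rm(i)} and {\rm(v)} do not require periodicity. In {\rm(iv)} the conclusion is then that only subluminal rotational waves are stable.
\end{theorem}

\begin{proof}
Statement (i) combines Theorems~\ref{th:known} and \ref{th:criterion}. Statement (iv) follows from Theorem~\ref{th:known} and Corollary~\ref{cor:analytic}, and (v) is Proposition~\ref{prop:mod}.

For (ii), note that the ranges $J(E)$ are nested modulo $2\pi$. Suppose that there are at least two stable energies, and let $E_*$ be the supremum of the stable energies. By Theorem~\ref{th:rigid}, $V$ is a model potential on $J(E)$ whenever $E$ is a stable energy that exceeds another one. These models agree by analyticity. So $V$ equals a single model potential on the closure of the union of these ranges. A model potential has only one critical point, so this closure contains no maximizer of $V$, and $E_*<1$. By Proposition~\ref{prop:models}, all $E\in(-1,E_*]$ are stable.

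For (iii), the sine-Gordon potential gives the empty set. Corollary~\ref{cor:examples}, applied to a sinh-Gordon wave, gives an interval. Applied to a wave with $g_1>0=g_2$, it gives a single point, because a second stable energy would make $V$ a model potential on the range of that wave.
\end{proof}

\begin{remark}
By \cite[\S4.1]{JMMP2}, a spatially homogeneous periodic solution $u=f(t)$ is stable exactly when $(-\infty,0]\subset\SH$. Our results on superluminal waves therefore hold for these waves of infinite speed as well.
\end{remark}

\section{Extension to nonlinear stability}\label{sec:nonlinear}

Let $V$ be periodic and of class $C^3$. Since $V'$ is globally Lipschitz, the Cauchy problem for \eqref{eq:KG} is globally well posed in $H^1_{\mathrm{loc}}\times L^2_{\mathrm{loc}}$, with propagation speed at most one. Perturbations of a wave that start in $H^1(\R)\times L^2(\R)$ remain in that space. We use the notion of stability of Bukieda and de Rijk \cite{BdR}.

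\begin{definition}
A wave $f$ is \emph{locally orbitally stable} if for all $d,\varepsilon>0$ there is $\delta>0$ with the following property. If $(u,u_t)|_{t=0}-(f,-cf_z)$ has norm less than $\delta$ in $H^1(\R)\times L^2(\R)$, then for all $t\ge0$ and $x_0\in\R$,
\[
\inf_{z_0\in\R}\big\|(u,u_t)(\cdot,t)-(f,-cf_z)(\cdot-z_0)\big\|_{(H^1\times L^2)(x_0,x_0+d)}<\varepsilon .
\]
\end{definition}

Stability of this kind was proved for plane waves of the complex Klein-Gordon equation in \cite{BGdR}, and for cnoidal Korteweg-de Vries waves in \cite{BdR}, where a general method is developed. Orbital stability of subluminal rotational waves under co-periodic perturbations is due to Angulo and Plaza \cite{AP}. For these waves a direct argument is available, based on Bogomol'nyi's completion of squares \cite{Bog}.

\begin{proposition}\label{prop:nlstable}
Subluminal rotational waves are locally orbitally stable.
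\end{proposition}

\begin{proof}
By \eqref{eq:profile}, $f_z=g(f)$, where $g=\pm\sqrt{2(V-E)/(1-c^2)}$ is periodic and has no zeros. Put
\[
p:=u_t+cg(u),\qquad r:=u_x-g(u).
\]
These functions vanish on the wave. So they are continuous in $t$ with values in $L^2(\R)$, and their norms are $O(\delta)$ at $t=0$. Using \eqref{eq:KG} and $V'=(1-c^2)gg'$, we find
\[
p_t-r_x=g'(u)(r+cp),\qquad r_t-p_x=-g'(u)(p+cr).
\]
Multiply the first equation by $p+cr$ and the second by $r+cp$, and add. The right-hand sides cancel, and it follows that $\int_\R(p^2+2cpr+r^2)\,dx$ is conserved. (The computation is justified by mollifying in $x$.) Since $|c|<1$, the norms of $p$ and $r$ are $O(\delta)$ for all time.

The map $f:\R\to\R$ is a diffeomorphism, so we can write $u=f(\Phi)$, and then $\Phi_x=1+r/g(u)$. Fix $t$ and $x_0$, and let $z_0=x_0-\Phi(x_0,t)$. On $(x_0,x_0+d)$ the Cauchy-Schwarz inequality gives $\Phi-(x-z_0)=O(\delta\sqrt d)$. Hence $u-f(x-z_0)=O(\delta\sqrt d)$ there. The formulas $u_x=g(u)+r$ and $u_t=-cg(u)+p$ now give the required bounds for the derivatives.
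\end{proof}

In the other direction we use the standard passage from linear to nonlinear instability \cite{GS}, which was applied to periodic dispersive waves in \cite{JLL}. Finite propagation speed makes it easy to localize.

\begin{proposition}\label{prop:nlunstable}
A spectrally unstable wave is not locally orbitally stable.
\end{proposition}

\begin{proof}
The number $e^{i\theta}$ is a multiplier of \eqref{eq:spectral} exactly when
\[
\Delta(\zeta^2)-2\cosh(cT\zeta-i\theta)=0 .
\]
By (H3), the left side is not identically zero in $\zeta$. By Hurwitz's theorem, a root with $\Re\lambda>0$ persists under small changes of $\theta$. We may therefore take $\theta/2\pi$ rational. Then \eqref{eq:spectral} has an $NT$-periodic solution with $\Re\lambda>0$, for some integer $N\ge1$.

Let $X=(H^1\times L^2)(\R/NT\Z)$. In the moving frame, an $NT$-periodic perturbation $\bv$ of $(u,u_t)$ satisfies $\bv_t=\cL\bv+\cN(\bv)$, where
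\[
\cL=\begin{pmatrix}c\partial_z&1\\ \partial_z^2-V''(f)&c\partial_z\end{pmatrix},\qquad \|\cN(\bv)\|_X\le K\|\bv\|_X^2 .
\]
Replacing $V''(f)$ by $1$ gives a skew-adjoint operator that differs from $\cL$ by a compact one. So the essential growth bound of $e^{t\cL}$ is at most zero. Its growth bound $\omega>0$ is therefore the real part of an eigenvalue $\lambda$ \cite[\S IV.2]{EN}, and $\|e^{t\cL}\|\le K_1e^{3\omega t/2}$ for $t\geq0$. Let $\bw$ be an eigenfunction for $\lambda$, chosen real if $\lambda$ is real, and take $\bv(0)=\delta\Re\bw$. Duhamel's formula and a continuity argument give $\eta_0$ and $K_2$, independent of $\delta$, such that
\[
\|\bv(t)-\delta\Re(e^{\lambda t}\bw)\|_X\le K_2(\delta e^{\omega t})^2\qquad\text{while }\delta e^{\omega t}\le\eta_0 .
\]

The translates of the wave correspond to an embedded $C^2$ curve $\Gamma$ through $0$ that is closed as a subset of $X$. Its tangent line at $0$ lies in $\ker\cL$. The vectors $e^{-\omega t}\Re(e^{\lambda t}\bw)$ lie in a compact subset of $\operatorname{span}\{\Re\bw,\Im\bw\}\setminus\{0\}$, and this span meets $\ker\cL$ only at $0$. So their distance from the tangent line is at least some $k>0$. At the time $t_\delta$ defined by $\delta e^{\omega t_\delta}=\eta\le\eta_0$, we obtain
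\[
\operatorname{dist}(\bv(t_\delta),\Gamma)\ge k\eta-K_3\eta^2=:\varepsilon .
\]
Fix $\eta$ so small that $\varepsilon>0$. This choice is independent of $\delta$.

Finally, multiply $\bv(0)$ by a cutoff with bounded derivative that equals $1$ for $|x|\le t_\delta+NT$ and vanishes for $|x|\ge t_\delta+NT+1$. The new perturbation has norm $O(\delta\sqrt{\log(1/\delta)})$ in $H^1(\R)\times L^2(\R)$, which tends to zero with $\delta$. By finite propagation speed, the solution at time $t_\delta$ is unchanged for $0<x<NT$. Stability therefore fails for $d=NT$ and this $\varepsilon$.
\end{proof}

Combining these two propositions with Theorem~\ref{th:summary}(iv) gives our last result.

\begin{theorem}
Let $V$ be real-analytic and periodic. For a periodic traveling wave of \eqref{eq:KG}, the following are equivalent: it is spectrally stable; it is locally orbitally stable; it is subluminal and rotational.
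\end{theorem}

For periodic potentials of class $C^3$, the only waves whose nonlinear stability is not decided here are the spectrally stable superluminal waves of Theorem~\ref{th:moduli}. We leave that question open.

\begin{thebibliography}{99}

\bibitem{AP} J. Angulo Pava and R. G. Plaza, \emph{Transverse orbital stability of periodic traveling waves for nonlinear Klein-Gordon equations}, Stud. Appl. Math. \textbf{137} (2016), 473--501.

\bibitem{Bog} E. B. Bogomol'nyi, \emph{The stability of classical solutions}, Sov. J. Nucl. Phys. \textbf{24} (1976), 449--454.

\bibitem{BdR} E. Bukieda and B. de Rijk, \emph{Nonlinear stability of periodic waves in the Korteweg-de Vries equation under localized perturbations}, arXiv:2607.08401.

\bibitem{BGdR} E. Bukieda, L. Gar\'enaux and B. de Rijk, \emph{Orbital stability of plane waves in the Klein-Gordon equation against localized perturbations}, arXiv:2506.06029.

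\bibitem{CM} W. A. Clarke and R. Marangell, \emph{A new Evans function for quasi-periodic solutions of the linearised sine-Gordon equation}, arXiv:2005.08511.

\bibitem{DMS} B. Deconinck, P. McGill and B. L. Segal, \emph{The stability spectrum for elliptic solutions to the sine-Gordon equation}, Phys. D \textbf{360} (2017), 17--35.

\bibitem{DB} R. K. Dodd and R. K. Bullough, \emph{Polynomial conserved densities for the sine-Gordon equations}, Proc. Roy. Soc. London Ser. A \textbf{352} (1977), 481--503.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{GT} J. Garnett and E. Trubowitz, \emph{Gaps and bands of one dimensional periodic Schr\"odinger operators}, Comment. Math. Helv. \textbf{59} (1984), 258--312; part II, ibid. \textbf{62} (1987), 18--37.

\bibitem{GS} Y. Guo and W. A. Strauss, \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math. \textbf{48} (1995), 861--894.

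\bibitem{Hochstadt} H. Hochstadt, \emph{On the determination of a Hill's equation from its spectrum}, Arch. Rational Mech. Anal. \textbf{19} (1965), 353--362.

\bibitem{JLL} J. Jin, S. Liao and Z. Lin, \emph{Nonlinear modulational instability of dispersive PDE models}, Arch. Ration. Mech. Anal. \textbf{231} (2019), 1487--1530.

\bibitem{JMMP1} C. K. R. T. Jones, R. Marangell, P. D. Miller and R. G. Plaza, \emph{On the stability analysis of periodic sine-Gordon traveling waves}, Phys. D \textbf{251} (2013), 63--74.

\bibitem{JMMP2} C. K. R. T. Jones, R. Marangell, P. D. Miller and R. G. Plaza, \emph{Spectral and modulational stability of periodic wavetrains for the nonlinear Klein-Gordon equation}, J. Differential Equations \textbf{257} (2014), 4632--4703. Numbering follows arXiv:1312.1132.

\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's Equation}, Interscience, 1966.

\bibitem{MM} R. Marangell and P. D. Miller, \emph{Dynamical Hamiltonian-Hopf instabilities of periodic traveling waves in Klein-Gordon equations}, Phys. D \textbf{308} (2015), 87--93.

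\bibitem{MP} C. Marchionna and S. Panizzi, \emph{On the instability tongues of the Hill equation coupled with a conservative nonlinear oscillator}, J. Math. Anal. Appl. \textbf{479} (2019), 2139--2164.

\bibitem{MvM} H. P. McKean and P. van Moerbeke, \emph{The spectrum of Hill's equation}, Invent. Math. \textbf{30} (1975), 217--274.

\bibitem{Novikov} S. P. Novikov, \emph{The periodic problem for the Korteweg-de Vries equation}, Funct. Anal. Appl. \textbf{8} (1974), 236--246.

\bibitem{PT} J. P\"oschel and E. Trubowitz, \emph{Inverse Spectral Theory}, Academic Press, 1987.

\bibitem{Scott} A. C. Scott, \emph{Waveform stability on a nonlinear Klein-Gordon equation}, Proc. IEEE \textbf{57} (1969), 1338--1339.

\bibitem{SD} W.-R. Sun and B. Deconinck, \emph{Stability of elliptic solutions to the sinh-Gordon equation}, J. Nonlinear Sci. \textbf{31} (2021); arXiv:2008.01876.

\bibitem{Trubowitz} E. Trubowitz, \emph{The inverse problem for periodic potentials}, Comm. Pure Appl. Math. \textbf{30} (1977), 321--337.

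\bibitem{ZS} A. V. Zhiber and A. B. Shabat, \emph{Klein-Gordon equations with a nontrivial group}, Soviet Phys. Dokl. \textbf{24} (1979), 607--609.

\end{thebibliography}

\end{document}
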